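\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\udim}{\overline{\dim}\,}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
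\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Well-posedness of McKean--Vlasov SDEs with measurable interaction]{A sharp criterion for the strong well-posedness of McKean--Vlasov stochastic differential equations with measurable interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study McKean--Vlasov equations with bounded drift and uniformly non-degenerate Lipschitz diffusion matrix, in which the law enters both coefficients through the expectations of merely measurable functions. Under the usual mixed space--measure regularity of the diffusion matrix, we give a necessary and sufficient condition on these functions and on the initial law for all such equations to be strongly well posed. The initial laws for which every measurable function is allowed are exactly those of full upper R\'enyi information dimension.

Without the mixed regularity, we prove that uniqueness still holds if the functions are continuous, or if there are finitely many of them and the initial law has a density.
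\end{abstract}

\maketitle

\section{Introduction}

We write $\mP_2(\R^d)$ for the probability measures on $\R^d$ with a finite second moment, $[Z]$ for the law of a random variable $Z$, and $\la\varphi,m\ra$ for $\int\varphi\dd m$. Fix $T>0$, a $d$-dimensional Brownian motion $B$, and an independent initial condition $\xi$ of law $\mu\in\mP_2(\R^d)$. Our subject is the equation
\begin{equation}\label{scalar}
X_t=\xi+\int_0^t b(s,X_s,\la\varphi_1,[X_s]\ra)\dd s+\int_0^t\sigma(s,X_s,\la\varphi_2,[X_s]\ra)\dd B_s,\qquad t\le T.
\end{equation}
It describes a typical particle in a large system with mean field interaction \cite{Szn}. We call $\varphi_1$ and $\varphi_2$ the \emph{observables}. They are discontinuous as soon as the particles react to the proportion of the population that lies in a given region.

Chaudru de Raynal \cite[Theorem 1.1]{CdR} proved that \eqref{scalar} has a unique strong solution under the following conditions. The drift is bounded, with a bounded derivative in its last variable $w$. The matrix $\sigma$ is Lipschitz and uniformly non-degenerate, and $\p_w\sigma$ is H\"older continuous in space. Finally, $\varphi_1$ is H\"older continuous and $\varphi_2$ is Lipschitz.

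The regularity of $\varphi_1$ is now known to be superfluous, since the drift only needs to be Lipschitz in total variation. See \cite{ST,Jou,Lac,MV,RZ} when $\sigma$ does not depend on the law, and \cite{CF,Zha,HW,Hua} when it does. In the latter works, $\sigma$ sees the law through H\"older continuous observables or through a Wasserstein distance. Huang, Ren and Wang \cite{HRW} allowed observables with any concave modulus of continuity, provided that the divergence of $\sigma\sigma^*$ is also Lipschitz in the law. This is the weakest requirement on $\varphi_2$ that we know of. In the other direction, Zhao \cite{Zha} gave an example of non-uniqueness with a non-degenerate diffusion coefficient which is Lipschitz in total variation. Degenerate examples can be found in \cite{Hua,BNP}.

In this work we determine exactly when uniqueness holds. We keep the conditions of \cite{CdR} on $b$ and $\sigma$, let the observables be Borel functions, and characterize the pairs $(\varphi_2,\mu)$ for which \eqref{scalar} is always well posed. Continuity of $\varphi_2$ is far from necessary. The indicator function of a smooth domain is allowed for every initial law, although that of a quadrant is not. Moreover, all Borel observables are allowed if and only if $\mu$ has full information dimension. We also show that, for continuous observables or absolutely continuous initial laws, the assumption on $\p_w\sigma$ can be removed.

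The mechanism is the following. Up to lower order terms, the difference $u(t)$ between the expectations of $\varphi_2$ under two solutions satisfies
\begin{equation}\label{nagumo}
u(t)\le C\,\frac{\eps(t)}{t}\int_0^tu(s)\dd s,
\end{equation}
where $\eps(t)$ measures how strongly $\varphi_2$ reacts to a change of covariance at scale $\sqrt t$ around the initial points. This is an inequality of Nagumo type \cite{Nag}. It forces a bounded $u$ to vanish, whatever the constant $C$, if the lower mean of $\eps$ on the logarithmic time scale is zero. When this mean is positive, we build a diffusion matrix that amplifies a perturbation at sufficiently many scales to create a second solution.

\subsection*{Organization of this paper}
The assumptions and the three theorems are stated below. Section \ref{sec:back} collects the tools, among them two estimates for linear equations. Theorems \ref{MR}, \ref{MRdim} and \ref{MRlip} are then proved in Sections \ref{sec:main}, \ref{sec:dim} and \ref{sec:lip}, and the linear estimates in Section \ref{sec:lin}. Appendix \ref{app:lem} contains the proofs of two lemmas and Appendix \ref{app:ex} an example.

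\subsection*{Notations, assumptions and main results}

\textbf{Notations.} We set $V(x)=1+|x|^2$, so that $V(x+z)\le2V(x)V(z)$. For a signed measure $m$ we let $\|m\|_V=\la V,|m|\ra$. Absolutely continuous measures are identified with their densities. For $\gamma\in(0,1]$, $\|\cdot\|_\gamma$ is the sum of the supremum norm and the $\gamma$-H\"older seminorm on $\R^d$. We write $G:G'={\rm Tr}(GG')$ for symmetric matrices, and $g_A$ for the centered Gaussian density with covariance $A$. The value of a constant $C$ may change from line to line.

A \emph{family of observables} is a non-empty set $\mF$ of Borel functions $\varphi:\R^d\to\R$ with $|\varphi|\le V$. It defines the pseudo-distance
\[
d_\mF(m,m')=\sup_{\varphi\in\mF}|\la\varphi,m-m'\ra|\le\|m-m'\|_V .
\]
We treat the general equation
\begin{equation}\label{general}
X_t=\xi+\int_0^t b(s,X_s,[X_s])\dd s+\int_0^t\sigma(s,X_s,[X_s])\dd B_s,\qquad t\le T,
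\end{equation}
where $b$ and $\sigma$ are Borel maps from $[0,T]\times\R^d\times\mP_2(\R^d)$ to $\R^d$ and $\R^{d\times d}$.

\medskip
\textbf{Assumptions.} For some $K\ge1$ and $\gamma\in(0,1]$, and for all values of the variables:
\begin{description}
\item[(H1) drift] $|b|\le K$ and $|b(t,x,m)-b(t,x,m')|\le K\|m-m'\|_V$.
\item[(H2) diffusion matrix] $K^{-1}I\le\sigma\sigma^*\le KI$ and
\[
|\sigma(t,x,m)-\sigma(t,x',m')|\le K\big(|x-x'|+d_\mF(m,m')\big).
\]
\item[(H3) mixed regularity] $\|\sigma(t,\cdot,m)-\sigma(t,\cdot,m')\|_\gamma\le K\,d_\mF(m,m')$.
\end{description}
If $b$ and $\sigma$ are as in \cite{CdR}, and $\varphi_1,\varphi_2$ are any Borel functions of at most quadratic growth, then \eqref{scalar} satisfies (H1)--(H3) with $\mF=\{\varphi_2\}$, after normalizing $\varphi_2$ by a constant.

\medskip
\textbf{The criterion.} A \emph{test function} is a product $\psi(x,z)=f(x)h(z)$, where $f,h\in C_c^\infty(\R^d)$, $h$ is even and $\int h=0$. For $t\in(0,1]$, and for $q:(0,1]\to[0,\infty)$, we set
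\[
Q_t(\psi)=\sup_{\varphi\in\mF}\bigg|\iint\varphi(x+\sqrt t\,z)\,\psi(x,z)\dd z\,\mu({\rm d}x)\bigg|,
\qquad
\mM(q)=\liminf_{\tau\to0}\frac1{\log(1/\tau)}\int_\tau^1q(t)\,\frac{{\rm d}t}t .
\]
We say that $(\mF,\mu)$ is \emph{balanced} if
\begin{equation}\label{balanced}
\mM\big(Q_\cdot(\psi_1)+\dots+Q_\cdot(\psi_N)\big)=0
\end{equation}
for every finite set of test functions $\psi_1,\dots,\psi_N$. Informally, the even parts of the blow-ups $z\mapsto\varphi(x+\sqrt tz)$ become weakly constant along a set of scales of upper logarithmic density one.

\medskip
\textbf{Main results.} We call an equation \emph{well posed} if it has a strong solution, and if pathwise uniqueness and uniqueness in law both hold.

\begin{theorem}\label{MR}
Let $\mF$ be a family of observables and $\mu\in\mP_2(\R^d)$.
\begin{enumerate}[(i)]
\item If $(\mF,\mu)$ is balanced, then \eqref{general} is well posed for all coefficients satisfying {\rm(H1)--(H3)}.
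\item If $(\mF,\mu)$ is not balanced, then there is $\sigma$ satisfying {\rm(H2)} and {\rm(H3)} such that \eqref{general} with $b=0$ has two strong solutions with different laws. When $\mF=\{\varphi_2\}$, this equation has the form \eqref{scalar}, $\sigma$ is smooth in $(x,w)$, and $\p_x\sigma$, $\p_w\sigma$, $\p_x\p_w\sigma$ are bounded.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\mF=\{\varphi\}$. Suppose that, for $\mu$-almost every $x$, the function $z\mapsto\varphi(x+rz)+\varphi(x-rz)$ tends to a constant in $L^1_{\rm loc}$ as $r\to0$. Then $Q_t(\psi)\to0$ by dominated convergence, and the pair is balanced. This applies, for every $\mu$, to continuous functions, to indicator functions of $C^1$ domains and, when $d=1$, to all functions with one-sided limits. In particular Theorem \ref{MR} contains \cite[Theorem 1.1]{CdR}.

If $\mu=\delta_0$ and $\varphi$ is positively homogeneous of degree zero, then $Q_t$ does not depend on $t$. The pair is then balanced if and only if $\varphi(z)+\varphi(-z)$ is constant almost everywhere. This fails for the indicator function of a quadrant in $\R^2$.
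\end{remark}

Let $\Ent_r(\mu)=-\sum_\square\mu(\square)\log\mu(\square)$, where $\square$ runs over the cubes $r(k+[0,1)^d)$, $k\in\mathbb Z^d$. The upper information dimension of R\'enyi \cite{Ren} is
\[
\udim\mu=\limsup_{r\to0}\frac{\Ent_r(\mu)}{\log(1/r)}\in[0,d].
\]
It equals $d$ for all absolutely continuous laws in $\mP_2(\R^d)$, and also for some singular ones.

\begin{theorem}\label{MRdim}
Let $\mu\in\mP_2(\R^d)$.
\begin{enumerate}[(i)]
\item If $\udim\mu=d$, then $(\mF,\mu)$ is balanced for every $\mF$. Hence \eqref{general} is well posed under {\rm(H1)--(H3)}, even with $d_\mF(m,m')=\|m-m'\|_V$.
\item If $\udim\mu<d$, there are a Borel set $E$ and a Borel function $\sigma:[0,T]\times\R\to[1/2,2]$, uniformly Lipschitz in its second variable, such that
\[
X_t=\xi+\int_0^t\sigma\big(s,\mathbb P(X_s\in E)\big)\dd B_s
\]
has two strong solutions with different laws.
\end{enumerate}
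\end{theorem}

Part (i) covers, for example, every uniformly non-degenerate $\sigma(t,x,m)=\int k(t,x,y)\,m({\rm d}y)$ with a bounded kernel $k$ that is uniformly Lipschitz in $x$ and only measurable in $(t,y)$.

The last theorem does not use (H3). Set
\[
\osc_\mF(x,r)=\sup_{\varphi\in\mF}\ \inf_{c\in\R}\ r^{-d}\int_{|y-x|\le r}|\varphi(y)-c|\dd y .
\]

\begin{theorem}\label{MRlip}
Suppose that $\osc_\mF(x,r)\to0$ as $r\to0$ for $\mu$-almost every $x$ and for Lebesgue-almost every $x$. Then \eqref{general} is well posed under {\rm(H1)} and {\rm(H2)} alone. This applies to every $\mu$ if $\mF$ is equicontinuous, and to every absolutely continuous $\mu$ if $\mF$ is finite.
\end{theorem}

\begin{remark}
For bounded drifts and Lipschitz diffusion matrices, Theorem \ref{MRlip} allows any modulus of continuity without the divergence condition of \cite{HRW}. Assumption (H3) cannot be dropped from Theorem \ref{MR}(i), as Appendix \ref{app:ex} shows. Without (H3) we obtain only the above sufficient condition, not a characterization. We also work with bounded drifts, as in \cite{CdR}, and do not treat the unbounded drifts allowed in \cite{RZ,Zha,HW,HRW}.
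\end{remark}

\section{Mathematical background and strategy of proof}\label{sec:back}

\subsection{Freezing the law}\label{sec:freeze}
A pair $(b,\sigma)$ of Borel functions of $(t,x)$ is called \emph{admissible} if $|b|\le K$, $\sigma$ is $K$-Lipschitz in $x$, and $a=\sigma\sigma^*$ satisfies $K^{-1}I\le a\le KI$. We use two known results.
\begin{itemize}
\item For an admissible pair, the equation ${\rm d}X_t=b(t,X_t)\dd t+\sigma(t,X_t)\dd B_t$ is well posed for every initial condition (\cite{Ver}; see \cite[Theorem 1.1]{XXZZ} for this form).
\item Suppose that $b$ is bounded, $\sigma\sigma^*$ is bounded and uniformly elliptic, $\sigma$ is H\"older continuous in $x$, and $b,\sigma$ are Lipschitz in $m$ for $\|\cdot\|_V$, all uniformly. Then \eqref{general} has a weak solution for every $\mu\in\mP_2(\R^d)$ \cite[Theorem 3.2]{Zha}.
\end{itemize}
Under (H1) and (H2), inserting the marginals of a weak solution into the coefficients gives an admissible pair. The strong solution of the resulting linear equation has the same marginals, so it solves \eqref{general}. Thus strong existence always holds. For the same reason, both kinds of uniqueness follow once we know that any two weak solutions have the same marginals.

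\subsection{Gaussian test functions}
Put $\hat g_s=g_{2KsI}$. If $K^{-1}sI\le A\le KsI$, then for $\beta\in[0,1]$ and $0\le k\le4$,
\begin{equation}\label{gauss}
|z|^\beta|\nabla^kg_A(z)|\le Cs^{(\beta-k)/2}\hat g_s(z).
\end{equation}
For positive definite $A$ and $A+D$, the heat equation gives
\begin{equation}\label{heat}
g_{A+D}-g_A=\frac12\int_0^1D:\nabla^2g_{A+\lambda D}\dd\lambda .
\end{equation}
This leads us to call \emph{Gaussian test functions} the functions $f(x)\,G:\nabla^2g_A(z)$, where $f\in C_b^\infty(\R^d)$, $G$ is a symmetric matrix and $A$ is a positive definite matrix.

Let $\mE=L^1(V(x)V(z)\,\mu({\rm d}x)\dd z)$. Let $\mE_0$ be the closed subspace of those $\psi$ such that, for $\mu$-almost every $x$, $\psi(x,\cdot)$ is even and has integral zero. Each $Q_t$ is a seminorm on $\mE$, with $Q_t(\psi)\le2\|\psi\|_\mE$. The map $t\mapsto Q_t(\psi)$ is continuous on $(0,1]$, because dilations in $z$ act continuously on $\mE$. The next lemma is proved in Appendix \ref{app:lem}.

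\begin{lemma}\label{lem:test}
The following are equivalent:
\begin{enumerate}[(a)]
\item $(\mF,\mu)$ is balanced;
\item \eqref{balanced} holds for every finite set of Gaussian test functions;
\item $\mM\big(\sup_{\psi\in\mK}Q_\cdot(\psi)\big)=0$ for every non-empty compact set $\mK\subset\mE_0$.
\end{enumerate}
\end{lemma}

\subsection{Comparison of two linear equations}
Let $(b^i,\sigma^i)$, $i=0,1$, be admissible pairs, and let $\mu^i_t$ be the marginals of the corresponding solutions with initial law $\mu$. For $t>0$ they have jointly measurable densities (Lemma \ref{lem:duhamel}). We approximate them by the Gaussian mixtures
\[
\nu^i_t(y)=\int g_{A^i_t(x)}(y-x)\,\mu({\rm d}x),\qquad A^i_t(x)=\int_0^ta^i(s,x)\dd s .
\]
Let $D_t=A^1_t-A^0_t$ and $A^\lambda_t=A_t^0+\lambda D_t$. By \eqref{heat} and a change of scale, for any $s>0$,
\begin{equation}\label{lead}
\la\varphi,\nu^1_t-\nu^0_t\ra=\frac1{2s}\int_0^1\!\!\iint\varphi(x+\sqrt s\,z)\,D_t(x):\nabla^2g_{A^\lambda_t(x)/s}(z)\dd z\,\mu({\rm d}x)\dd\lambda .
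\end{equation}
For a bounded Borel function $f\ge0$ on $[0,T]$, we set
\[
\bar f(t)=\frac1t\int_0^tf(s)\dd s,\qquad\mI f(t)=\int_0^t(t-s)^{\theta-1}f(s)\dd s,\qquad\theta=\gamma/2 .
\]
The kernel of $\mI^k$ is $\Gamma(\theta)^k(t-s)^{k\theta-1}/\Gamma(k\theta)$. By iteration we get Gronwall's inequality in the form
\begin{equation}\label{gronwall}
f\le C\mI F+C\mI f\quad\Longrightarrow\quad f\le C'\mI F\qquad(f,F\ge0\text{ bounded}).
\end{equation}

The first estimate says that \eqref{lead} is the leading part of the difference of the marginals. It is used in both directions of Theorem \ref{MR}.

\begin{proposition}\label{prop:exp}
Let $\delta$ be a bounded Borel function such that
\[
\delta(t)\ge\|(b^1-b^0)(t,\cdot)\|_\infty+\|(a^1-a^0)(t,\cdot)\|_\gamma .
\]
There is a constant $C$, depending only on $d,K,\gamma,T$ and $\la V,\mu\ra$, such that
\[
\big\|(\mu^1_t-\mu^0_t)-(\nu^1_t-\nu^0_t)\big\|_V\le C\,\mI(\delta+\bar\delta)(t),\qquad0<t\le T.
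\]
\end{proposition}

Its proof is a parametrix computation of the kind made in \cite{CF,Zha,HW} and especially \cite[Section 3.1]{Hua}, where $\mu_t^1-\mu_t^0$ itself is bounded. Here we keep the leading term instead of estimating it. The second estimate involves only the supremum norm of $a^1-a^0$, at the price of an integration in time.

\begin{proposition}\label{prop:Lq}
Let $T=1$, $\mu=\delta_0$, $p=d+2$ and $q=p/(p-1)$. Let $\delta$ be a bounded Borel function with $\delta(s)\ge\|(b^1-b^0)(s,\cdot)\|_\infty+\|(a^1-a^0)(s,\cdot)\|_\infty$. Then, with $C=C(d,K)$,
\[
\int_0^1\big\|V^2(\mu^1_s-\mu^0_s)\big\|_{L^q}^q\dd s\le C\int_0^1s^{-1/2}\delta(s)^q\dd s .
\]
\end{proposition}

\section{Proof of the main result}\label{sec:main}

\subsection{Uniqueness for balanced pairs}
Let $\mu^0_t$ and $\mu^1_t$ be the marginals of two weak solutions, and let $(b^i,\sigma^i)$ be the corresponding admissible pairs. The functions
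\begin{equation}\label{uv}
u(t)=d_\mF(\mu^1_t,\mu^0_t),\qquad v(t)=\|\mu^1_t-\mu^0_t\|_V
\end{equation}
are Borel and bounded, and $u\le v$. By (H1)--(H3), Proposition \ref{prop:exp} applies with $\delta=Cv$, and $\|D_t\|_\gamma\le Ct\bar u(t)$.

The matrix fields $A^\lambda_t/t$ lie between $K^{-1}I$ and $KI$ and have a common Lipschitz constant. Let $\mK$ be the set of functions $G(x):\nabla^2g_{A(x)}(z)$, where $A$ is any symmetric matrix field with these bounds and $G$ is symmetric with $\|G\|_\gamma\le1$. By the Arzel\`a--Ascoli theorem, \eqref{gauss} and dominated convergence, $\mK$ is compact in $\mE_0$. By Lemma \ref{lem:test}, the function $\eps(t)=\sup_{\psi\in\mK}Q_t(\psi)$ satisfies $\mM(\eps)=0$. Proposition \ref{prop:exp} and \eqref{lead} with $s=t$ give
\begin{align}
v&\le C\bar u+C\mI(v+\bar v)&&\text{on }(0,T],\label{ineqv}\\
u&\le C\eps\bar u+C\mI(v+\bar v)&&\text{on }(0,T\wedge1].\label{inequ}
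\end{align}

Set $Y(t)=\int_0^ts^{-1/2}u(s)\dd s$ and $Z(t)=\sup_{s\le t}s^{1/2}v(s)$. Then $\bar u(t)\le t^{-1/2}Y(t)$. Also $(v+\bar v)(s)\le3s^{-1/2}Z(t)$ for $s\le t$, so that
\[
\mI(v+\bar v)(t)\le Ct^{\theta-1/2}Z(t).
\]
Since $Y$ and $Z$ are non-decreasing, \eqref{ineqv} gives $Z(t)\le CY(t)+Ct^\theta Z(t)$. Hence $Z\le CY$ on some interval $[0,\tau]$ with $0<\tau\le T\wedge1$. Now \eqref{inequ} yields
\[
Y'(t)\le C\,\frac{\eps(t)+t^\theta}{t}\,Y(t)\qquad\text{for almost every }t\le\tau,
\]
which is the precise form of \eqref{nagumo}. As $Y(t)\le C\sqrt t$, we obtain
\[
Y(\tau)\le C\sqrt t\,\exp\bigg(C\int_t^1\eps(s)\,\frac{{\rm d}s}s\bigg),\qquad0<t\le\tau .
\]
Since $\mM(\eps)=0$, the exponential is at most $t^{-1/4}$ along a sequence $t\to0$. Thus $Y(\tau)=0$, and $v=0$ on $[0,\tau]$.

It follows that $\bar u(t)\le\bar v(t)\le\tau^{-1}\int_0^tv\le C_\tau\mI v(t)$ on $(0,T]$. So \eqref{ineqv} becomes $v\le C_\tau\mI v$, and $v=0$ by \eqref{gronwall}. In view of Section \ref{sec:freeze}, this proves Theorem \ref{MR}(i).\qed

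\subsection{Non-uniqueness for unbalanced pairs}\label{sec:nonuniq}
By Lemma \ref{lem:test}, there are Gaussian test functions
\[
\psi_j(x,z)=f_j(x)\,G_j:\nabla^2g_{A_j}(z),\qquad1\le j\le N,
\]
with $\mM(\sum_jQ_\cdot(\psi_j))>0$. We construct two linear equations whose coefficients differ by at most a constant times the distance between their marginals. We then interpolate between them. Fix $\Lambda\ge1$ with $\Lambda^{-1}I\le A_j\le\Lambda I$ for all $j$, and let $L=4\Lambda^2$.

\medskip
\emph{Step 1: the scales.} The functions $Q_\cdot(\psi_j)$ are bounded and continuous. So, for some $c>0$, the set $S=\{t:\max_jQ_t(\psi_j)\ge2c\}$ is closed in $(0,1]$ and $\mM(\mathbf 1_S)>0$. Define
\[
s_1=\max S,\qquad s_{n+1}=\max\big(S\cap(0,s_n/L]\big).
\]
The set $S\cap(s_{n+1},1]$ is covered by the intervals $(s_k/L,s_k]$, $k\le n$. Its measure for ${\rm d}t/t$ is therefore at most $n\log L$, and $\mM(\mathbf 1_S)>0$ gives $\log(1/s_n)=O(n)$. We can thus fix $R\ge2$ such that
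\begin{equation}\label{scales}
R^{-n}\le s_n^2,\qquad s_{n+1}\le s_n/4,\qquad n\ge1 .
\end{equation}
Since $s_n\in S$, there are $j_n\le N$ and $\varphi^{(n)}\in\mF$ such that the vector $\ell_n\in\R^N$ with coordinates
\[
\ell_{n,j}=\iint\varphi^{(n)}(x+\sqrt{s_n}\,z)\,f_j(x)\,G_j:\nabla^2g_{A_{j_n}}(z)\dd z\,\mu({\rm d}x)
\]
satisfies $|\ell_n|\ge|\ell_{n,j_n}|\ge c$.

\medskip
\emph{Step 2: the two linear equations.} Let $a^0(t)=I$ for $t=0$ and $t>s_1$, and
\[
a^0(t)=\frac{s_nA_{j_n}-s_{n+1}A_{j_{n+1}}}{s_n-s_{n+1}},\qquad s_{n+1}<t\le s_n .
\]
Then $A^0_{s_n}=s_nA_{j_n}$, and $(2\Lambda)^{-1}I\le a^0\le2\Lambda I$ by the choice of $L$.

The perturbation must remain visible when the direction of $\ell_n$ changes with $n$. Choose signs successively so that the unit vectors $k_n=\pm\ell_n/|\ell_n|$ satisfy $k_n\cdot k_{n-1}\ge0$. For $n\ge2$ put $e_n=R^{-n}(k_n+k_{n-1})$. Then
\[
k_n\cdot e_n\ge R^{-n},\qquad k_n\cdot e_{n+1}\ge R^{-n-1}.
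\]
Let $\eta\in(0,1]$ and $n_0\ge2$, to be chosen in this order, with $2s_{n_0}\le T\wedge1$. The intervals $J_n=[s_n,(1+\eta)s_n]$, $n\ge n_0$, are disjoint. Let $e:[0,T]\to\R^N$ be the continuous path with $e(0)=0$ that goes affinely from $e_{n+1}$ to $e_n$ on each $J_n$, and is constant between these intervals and after the last one. On $J_n$,
\begin{equation}\label{path}
|\ell_n\cdot e(t)|\ge cR^{-n-1},\qquad|e(t)|\le2R^{-n},\qquad|\dot e(t)|\le\frac{4R^{-n}}{\eta s_n}\le\frac{4s_n}\eta .
\end{equation}
Writing $e^j$ for the coordinates of $e$, we define
\[
D_t(x)=\sum_{j=1}^Ne^j(t)f_j(x)G_j,\qquad a^1(t,x)=a^0(t)+\p_tD_t(x).
\]
The Lipschitz norm of $\p_tD_t$ is bounded by
\[
\delta(t)=C\sum_{n\ge n_0}\frac{R^{-n}}{\eta s_n}\mathbf 1_{J_n}(t).
\]
We take $n_0$ so large that $\delta\le1/(4\Lambda)$. Then the pairs $(0,\sqrt{a^i})$ are admissible, with a constant $K$ independent of $\eta$ and $n_0$. Let $X^i$ be their strong solutions started from $\xi$, and put $w^i(t)=\la\varphi^{(n)},[X^i_t]\ra$ for $t\in J_n$.

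\medskip
\emph{Step 3: a lower bound.} We claim that, for suitable $\eta$ and $n_0$,
\begin{equation}\label{lower}
|w^1(t)-w^0(t)|\ge\frac c{4R}\,\frac{R^{-n}}{s_n},\qquad t\in J_n,\ n\ge n_0 .
\end{equation}
The constants below do not depend on $\eta$, $n_0$ or $n$. Let $t\in J_n$. By \eqref{scales} and \eqref{path}, we have $|A^\lambda_t(x)/s_n-A_{j_n}|\le C(\eta+s_n)$. We apply \eqref{lead} with $s=s_n$ and replace the covariance by $A_{j_n}$, using \eqref{heat} and \eqref{gauss}. This gives
\begin{equation}\label{mainterm}
\bigg|\la\varphi^{(n)},\nu^1_t-\nu^0_t\ra-\frac{\ell_n\cdot e(t)}{2s_n}\bigg|\le C(\eta+s_n)\frac{R^{-n}}{s_n}.
\end{equation}

Next we use Proposition \ref{prop:exp} with $\gamma=1$. We have $\int_0^t\delta\le CR^{-n}$. Hence $\bar\delta(s)\le\min(1,CR^{-n}/s)$ for $s\le t$, and so $\int_0^t(\delta+\bar\delta)\le CnR^{-n}$. The interval $(t/2,t]$ meets no $J_k$ with $k\ne n$, so $\delta+\bar\delta\le CR^{-n}/(\eta s_n)$ there. Splitting the integral at $t/2$, we find
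\[
\mI(\delta+\bar\delta)(t)\le C(n+\eta^{-1})\,s_n^{-1/2}R^{-n}.
\]
Together with \eqref{path} and \eqref{mainterm}, this shows that
\[
|w^1(t)-w^0(t)|\ge\Big(\frac c{2R}-C\eta-Cs_n-C(n+\eta^{-1})\sqrt{s_n}\Big)\frac{R^{-n}}{s_n}.
\]
Since $s_n\le4^{1-n}$, we get \eqref{lower} by taking $\eta$ small and then $n_0$ large.

\medskip
\emph{Step 4: the nonlinear equation.} Define
\[
a(t,x,w)=a^0(t)+\sin\bigg(\frac\pi2\,\frac{w-w^0(t)}{w^1(t)-w^0(t)}\bigg)\p_tD_t(x),\qquad t\in J_n,\ n\ge n_0,
\]
and $a(t,x,w)=a^0(t)$ at all other times. Then $(4\Lambda)^{-1}I\le a\le4\Lambda I$, and $\p_xa$ is bounded. By \eqref{path} and \eqref{lower}, $\p_wa$ and $\p_x\p_wa$ are bounded as well. The same derivatives of $\sigma=\sqrt a$ are bounded, since the square root is smooth on positive definite matrices.

Substituting $w=\la\varphi^{(n)},m\ra$ for $t\in J_n$, we obtain a diffusion matrix satisfying (H2) and (H3). As $a(t,x,w^i(t))=a^i(t,x)$, both $X^0$ and $X^1$ solve the corresponding equation \eqref{general}. Their laws differ by \eqref{lower}. If $\mF=\{\varphi_2\}$, then $\varphi^{(n)}=\varphi_2$ for all $n$, and the equation has the form \eqref{scalar}. This proves Theorem \ref{MR}(ii).\qed

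\section{The dimension of the initial law: proof of Theorem \ref{MRdim}}\label{sec:dim}

Let $\rho_t=g_{tI}*\mu$, and consider the entropy and the rescaled Fisher information
\[
\mS(t)=\int\rho_t\log\rho_t,\qquad\mJ(t)=t\int\frac{|\nabla\rho_t|^2}{\rho_t}.
\]
The following description of the information dimension is essentially known, see Guionnet and Shlyakhtenko \cite{GS}. We recall its proof in Appendix \ref{app:lem}.

\begin{lemma}\label{lem:ent}
We have $\displaystyle\mM(\mJ)=\liminf_{t\to0}\frac{2\mS(t)}{\log(1/t)}=d-\udim\mu$.
\end{lemma}

\subsection{Laws of full dimension}
Let $\psi(x,z)=f(x)h(z)$ be a test function, $r=\sqrt t\le1$ and $h_r=r^{-d}h(\cdot/r)$. The function $h_r*(f\mu)$ is supported in a fixed compact set, and it differs from $f\cdot(h_r*\mu)$ by $O(r)$ in $L^1$. Hence, for any $\mF$,
\[
Q_t(\psi)\le\|h_r*(f\mu)\|_V\le C\|h_r*\mu\|_{L^1}+Cr .
\]
Let $\eta\in(0,1)$. Since $\int h=0$, the Cauchy--Schwarz inequality gives
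\[
\|h_r*\rho_{\eta t}\|_{L^1}\le Cr\|\nabla\rho_{\eta t}\|_{L^1}\le C\big(\mJ(\eta t)/\eta\big)^{1/2}.
\]
Moreover $\|h_r*\mu-h_r*\rho_{\eta t}\|_{L^1}\le\|h-h*g_{\eta I}\|_{L^1}$ by scaling. Therefore
\[
Q_t(\psi)\le C\Big(\sqrt t+\|h-h*g_{\eta I}\|_{L^1}+\big(\mJ(\eta t)/\eta\big)^{1/2}\Big),
\]
with $C$ independent of $t$ and $\eta$. If $\udim\mu=d$, then $\mM(\mJ(\eta\,\cdot))=\mM(\mJ)=0$. By Jensen's inequality, $\mM(\mJ(\eta\,\cdot)^{1/2})=0$. So, for finitely many test functions $\psi_j(x,z)=f_j(x)h_j(z)$,
\[
\mM\Big(\sum_jQ_\cdot(\psi_j)\Big)\le C\sum_j\|h_j-h_j*g_{\eta I}\|_{L^1}.
\]
Letting $\eta\to0$ proves Theorem \ref{MRdim}(i).\qed

\subsection{Laws of smaller dimension}
We look for a single set $E$ such that $\rho_t(E)$ oscillates at a positive proportion of the scales. Fix $\beta>0$ with $2\beta<d-\udim\mu$, and a large number $L$. Put $t_n=L^{-2n}$ and
\[
M_n=\max_{0\le k\le n}L^{-\beta k}\rho_{t_k}\quad(n\ge0),\qquad O_n=\{M_n>M_{n-1}\}\quad(n\ge1).
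\]

\emph{Step 1: $\rho_{t_n}$ charges $O_n$ on average.} The function $\log M_n$ is bounded above, and bounded below by $\log\rho_1\ge-CV$. So $\Psi_n=\int\rho_{t_n}\log M_n$ is finite. By Lemma \ref{lem:ent}, for large $n$,
\begin{equation}\label{Psi}
\Psi_n\ge\mS(t_n)-\beta n\log L\ge\beta n\log L .
\end{equation}
Since $g_{t_nI}\le L^dg_{t_{n-1}I}$, we have $M_n\le L^dM_{n-1}$. Consequently
\[
\Psi_n\le\int\rho_{t_n}\log M_{n-1}+d\log L\ \rho_{t_n}(O_n).
\]
The function $\log\rho_t(y)+|y|^2/(2t)$ is convex, being the logarithm of a Laplace transform. Hence $\log M_{n-1}(y)+|y|^2/(2t_{n-1})$ is convex too, and Jensen's inequality gives
\[
g_{(t_{n-1}-t_n)I}*\log M_{n-1}\ge\log M_{n-1}-d/2 .
\]
Integrating against $\rho_{t_n}$, we get $\int\rho_{t_n}\log M_{n-1}\le\Psi_{n-1}+d/2$. Thus $\Psi_n-\Psi_{n-1}\le d/2+d\log L\ \rho_{t_n}(O_n)$. Summing over $n$ and using \eqref{Psi},
\begin{equation}\label{records}
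\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\rho_{t_n}(O_n)\ge\frac\beta d-\frac1{2\log L}.
\end{equation}

\emph{Step 2: the set $E$.} If $k<l$, then $\rho_{t_k}\le L^{-\beta(l-k)}\rho_{t_l}$ on $O_l$. Hence, for every $k\ge0$,
\begin{equation}\label{future}
\rho_{t_k}\Big(\bigcup_{l>k}O_l\Big)\le\kappa:=\sum_{j\ge1}L^{-\beta j}.
\end{equation}
The sets $E_n=O_n\setminus\bigcup_{l>n}O_l$ are disjoint. By \eqref{future}, the signed measure $\zeta_n=\rho_{t_n}-\rho_{t_{n-1}}$ satisfies $\zeta_n(E_n)\ge\rho_{t_n}(O_n)-2\kappa$. Choose $\iota_1,\iota_2,\ldots\in\{0,1\}$ successively so that
\[
\Big|\sum_{l\le n}\iota_l\,\zeta_n(E_l)\Big|\ge\frac12\zeta_n(E_n).
\]
This is possible because the two choices of $\iota_n$ give sums that differ by $\zeta_n(E_n)$. Let $E$ be the union of the $E_n$ with $\iota_n=1$. By \eqref{future}, the sets $E_l$ with $l>n$ contribute at most $\kappa$ in absolute value to $\zeta_n(E)$. Therefore
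\[
|\zeta_n(E)|\ge\frac12\rho_{t_n}(O_n)-2\kappa .
\]
For $L$ large, \eqref{records} now shows that $\liminf_NN^{-1}\sum_{n\le N}|\zeta_n(E)|>0$.

\medskip
\emph{Step 3: conclusion.} Take $\mF=\{\mathbf 1_E\}$ and the Gaussian test function $\psi(x,z)=\Delta g_I(z)$. By the heat equation, $Q_t(\psi)=2t|\p_t\rho_t(E)|$. So
\[
\int_{t_N}^1Q_t(\psi)\,\frac{{\rm d}t}t\ge2\sum_{n\le N}|\zeta_n(E)|,
\]
and $\mM(Q_\cdot(\psi))>0$. We run the construction of Section \ref{sec:nonuniq} with this single function, so that $f_1=1$, $G_1=A_1=I$ and $\Lambda=1$. It produces a matrix $a$ which is a multiple of the identity, does not depend on $x$, and lies between $I/4$ and $4I$. This proves Theorem \ref{MRdim}(ii).\qed

\section{Lipschitz diffusion matrices: proof of Theorem \ref{MRlip}}\label{sec:lip}

Let $p$ and $q$ be as in Proposition \ref{prop:Lq}. For $t\le1$, put
\[
\omega(x,t)=\sup_{\varphi\in\mF}\ \inf_{c\in\R}\big\|V^{-2}\big(\varphi(x+\sqrt t\,\cdot)-c\big)\big\|_{L^p}.
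\]
This is lower semicontinuous in $x$, and the choice $c=0$ shows that $\omega(x,t)\le CV(x)$. Let $r\ge1$ with $r\sqrt t\le1$, and take for $c$ a median of $\varphi$ on the ball of center $x$ and radius $r\sqrt t$. Then $|c|\le4V(x)$, and
\[
\omega(x,t)^p\le CV(x)^{p-1}r^d\osc_\mF(x,r\sqrt t)+CV(x)^p\int_{|z|>r}V(z)^{-p}\dd z .
\]
Letting $t\to0$ and then $r\to\infty$, we see that $\omega(x,t)\to0$ for $\mu$-almost every $x$. By dominated convergence,
\begin{equation}\label{omega}
\Omega(\tau):=\sup_{t\le\tau}\int\omega(x,t)\,\mu({\rm d}x)\longrightarrow0\qquad\text{as }\tau\to0 .
\end{equation}

Consider two weak solutions, their admissible pairs $(b^i,\sigma^i)$, and the functions $u,v$ of \eqref{uv}. For $\tau\le T\wedge1$, define the finite quantity
\[
N_\tau=\sup_{t\le\tau}\bigg(\int_0^1\big(u(ts)+\sqrt\tau\,v(ts)\big)^q\dd s\bigg)^{1/q}.
\]
Fix $t\le\tau$ and $x\in\R^d$, and let $X^{i,x}$ solve the $i$-th linear equation from $x$. The rescaled process $(X^{i,x}_{ts}-x)/\sqrt t$, $s\in[0,1]$, starts from $0$ and has the admissible coefficients
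\[
\sqrt t\,b^i(ts,x+\sqrt tz),\qquad\sigma^i(ts,x+\sqrt tz).
\]
Let $\pi^x_s$ be the difference between the densities at time $s$ of the two rescaled processes. By (H1) and (H2), Proposition \ref{prop:Lq} applies with $\delta(s)=C(u(ts)+\sqrt\tau\,v(ts))$. By the definition of $N_\tau$, we have $\int_0^{2^{-k}}\delta^q\le C2^{-k}N_\tau^q$ for all $k\ge0$. Hence
\begin{equation}\label{pi}
\int_0^1\|V^2\pi^x_s\|_{L^q}^q\dd s\le C\sum_{k\ge0}2^{(k+1)/2}\int_0^{2^{-k}}\delta(s)^q\dd s\le CN_\tau^q,
\end{equation}
with $C$ independent of $x$, $t$ and $\tau$.

Now
\[
\la\varphi,\mu^1_{ts}-\mu^0_{ts}\ra=\iint\varphi(x+\sqrt tz)\,\pi^x_s(z)\dd z\,\mu({\rm d}x),\qquad\int\pi_s^x(z)\dd z=0 .
\]
So H\"older's inequality in $z$ gives
\[
u(ts)+\sqrt\tau\,v(ts)\le\int\big(\omega(x,t)+C\sqrt\tau\,V(x)\big)\|V^2\pi^x_s\|_{L^q}\,\mu({\rm d}x).
\]
By Minkowski's inequality and \eqref{pi}, we obtain $N_\tau\le C(\Omega(\tau)+\sqrt\tau)N_\tau$. By \eqref{omega}, $N_\tau=0$ for small $\tau$. The marginals are weakly continuous in time, so they agree on $[0,\tau]$.

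Let $[0,t^*]$ be the largest interval on which they agree. Since $t^*>0$, the common marginal at $t^*$ is absolutely continuous, by Lemma \ref{lem:duhamel}. It therefore satisfies the hypothesis of the theorem. If $t^*<T$, the same argument started at $t^*$ contradicts maximality. Thus $t^*=T$, and the equation is well posed by Section \ref{sec:freeze}. The last assertion of the theorem is clear for equicontinuous families, and follows from Lebesgue's differentiation theorem for finite ones.\qed

\section{Estimation of the marginals: proofs of Propositions \ref{prop:exp} and \ref{prop:Lq}}\label{sec:lin}

\subsection{The parametrix identity}
For an admissible pair, put $A_{s,t}(y)=\int_s^ta(r,y)\dd r$. Following McKean and Singer \cite{MS}, we freeze the diffusion matrix at the terminal point and introduce the kernel
\[
H(s,x;t,y)=\frac12\big(a(s,x)-a(s,y)\big):\nabla^2g_{A_{s,t}(y)}(x-y)+b(s,x)\cdot\nabla g_{A_{s,t}(y)}(x-y).
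\]
By \eqref{gauss},
\begin{equation}\label{Hbound}
|H(s,x;t,y)|\le C(t-s)^{-1/2}\hat g_{t-s}(x-y).
\end{equation}
The next lemma is classical.

\begin{lemma}\label{lem:duhamel}
For $t>0$, the marginal $\mu_t$ of the solution with initial law $\mu$ has the density
\begin{equation}\label{duhamel}
\mu_t(y)=\int g_{A_{0,t}(y)}(x-y)\,\mu({\rm d}x)+\int_0^t\!\!\int H(s,x;t,y)\,\mu_s({\rm d}x)\dd s .
\end{equation}
If $\mu=\delta_0$, then $\mu_t\le C\hat g_t$ almost everywhere, with $C=C(d,K,T)$.
\end{lemma}

\begin{proof}
Fix $y$ and $\epsilon>0$, apply It\^o's formula to $s\mapsto g_{A_{s,t}(y)+\epsilon I}(X_s-y)$, and take expectations. We obtain \eqref{duhamel} with $g_{\epsilon I}*\mu_t$ on the left and with $\epsilon I$ added to the covariances on the right. The modified kernel satisfies \eqref{Hbound} with $t-s+\epsilon$ in place of $t-s$. For fixed $s<t$ and $x$, it converges to $H$ in $L^1({\rm d}y)$ as $\epsilon\to0$, and its norm is at most $C(t-s)^{-1/2}$. So the right-hand side converges in $L^1({\rm d}y)$, which proves \eqref{duhamel}.

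If $\mu=\delta_0$, then $\mu_t\le C\hat g_t+C\int_0^t(t-s)^{-1/2}\hat g_{t-s}*\mu_s\dd s$. We iterate this inequality, using $\hat g_{t-s}*\hat g_s=\hat g_t$. The $k$-th term is at most $C^{k+1}\hat g_t/\Gamma(1+k/2)$, and the remainder tends to zero in $L^1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exp}}
We subtract the identities \eqref{duhamel} for $i=1$ and $i=0$, and use repeatedly that $\|\hat g_s*m\|_V\le C\|m\|_V$ and $\|\mu^i_s\|_V\le C$.

The first term of \eqref{duhamel} differs from $\nu^i_t$ only by the freezing point. By \eqref{heat}, the difference between the kernels $g_{A^1_t(y)}-g_{A^0_t(y)}$ and $g_{A^1_t(x)}-g_{A^0_t(x)}$ is
\[
\frac12\int_0^1\Big(D_t(y):\nabla^2g_{A^\lambda_t(y)}-D_t(x):\nabla^2g_{A^\lambda_t(x)}\Big)\dd\lambda .
\]
We have $\|D_t\|_\gamma\le t\bar\delta(t)$ and $|A^\lambda_t(x)-A^\lambda_t(y)|\le Ct|x-y|$. By \eqref{gauss} and \eqref{heat}, this expression, evaluated at $x-y$, is at most $Ct^\theta\bar\delta(t)\hat g_t(x-y)$ in absolute value. Its contribution to the norm is therefore at most $Ct^\theta\bar\delta(t)\le C\mI\delta(t)$.

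For the second term of \eqref{duhamel}, write $H^1\mu^1_s-H^0\mu^0_s=(H^1-H^0)\mu^1_s+H^0(\mu^1_s-\mu^0_s)$. In $H^1-H^0$, we first change the coefficients in front of the Gaussian derivatives. We then change the covariance, using $|A^1_{s,t}-A^0_{s,t}|\le\int_s^t\delta$. By \eqref{gauss} and \eqref{heat},
\[
|H^1-H^0|(s,x;t,y)\le C\bigg((t-s)^{\theta-1}\delta(s)+(t-s)^{-3/2}\int_s^t\delta(r)\dd r\bigg)\hat g_{t-s}(x-y).
\]
By Fubini's theorem,
\[
\int_0^t(t-s)^{-3/2}\int_s^t\delta(r)\dd r\dd s\le2\int_0^t(t-r)^{-1/2}\delta(r)\dd r\le C\mI\delta(t).
\]
So $(H^1-H^0)\mu_s^1$ contributes at most $C\mI\delta(t)$. By \eqref{Hbound}, the remaining part contributes at most $C\mI v(t)$, where $v(s)=\|\mu^1_s-\mu^0_s\|_V$.

Let $\mathcal R(t)$ be the left-hand side of the inequality in Proposition \ref{prop:exp}. It is bounded, and we have shown that $\mathcal R\le C\mI\delta+C\mI v$. By \eqref{lead} with $s=t$, we have $\|\nu^1_t-\nu^0_t\|_V\le C\bar\delta(t)$, and hence $v\le\mathcal R+C\bar\delta$. Thus $\mathcal R\le C\mI(\delta+\bar\delta)+C\mI\mathcal R$, and \eqref{gronwall} concludes the proof.\qed

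\subsection{Proof of Proposition \ref{prop:Lq}}
We argue by duality from the following maximal regularity theorem \cite[Theorem 2.1]{Kry07}. Let $\mL=\frac12a:\nabla^2+\beta\cdot\nabla+c$, where $a$ comes from an admissible pair and $\beta,c$ are bounded Borel functions. For every $F\in L^p((0,1)\times\R^d)$, the problem $\p_sU+\mL U=-F$, $U(1,\cdot)=0$, has a solution with $\|U\|_{W^{1,2}_p}\le C\|F\|_{L^p}$. The constant depends only on $d,p,K$ and the bounds on $\beta$ and $c$.

Let $\mL^i=\frac12a^i:\nabla^2+b^i\cdot\nabla$ and $F\in C_c^\infty((0,1)\times\R^d)$. The operator $U\mapsto V^{-2}\mL^0(V^2U)$ has the above form. Hence there is $U$ such that
\[
\p_sU+\mL^0U=-V^2F,\qquad U(1,\cdot)=0,\qquad\|V^{-2}U\|_{W^{1,2}_p}\le C\|F\|_{L^p}.
\]
In particular, $W=V^{-2}(|\nabla U|+|\nabla^2U|)$ satisfies $\|W\|_{L^p}\le C\|F\|_{L^p}$. Since $p=d+2$, the function $V^{-2}U$ is bounded and continuous. By Lemma \ref{lem:duhamel}, $\|V^2\mu^1_s\|_{L^q}\le Cs^{-d/(2p)}$. H\"older's inequality, first in space and then in time, gives
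\begin{equation}\label{dual}
\int_0^1\big\la|(\mL^1-\mL^0)U(s,\cdot)|,\mu^1_s\big\ra\dd s\le C\|F\|_{L^p}\bigg(\int_0^1s^{-dq/(2p)}\delta(s)^q\dd s\bigg)^{1/q}.
\end{equation}

It\^o's formula holds for functions that are locally in $W^{1,2}_{d+1}$ \cite[Section 2.10]{Kry80}. We apply it to $U$ along each of the two processes. The localization is removed using \eqref{dual}, the bound $|U|\le CV^2$, and the fact that the supremum of each process has a finite fourth moment. Subtracting the two resulting expressions for $U(0,0)$, we find
\[
\int_0^1\la V^2F(s,\cdot),\mu^1_s-\mu^0_s\ra\dd s=\int_0^1\la(\mL^1-\mL^0)U(s,\cdot),\mu^1_s\ra\dd s .
\]
Since $dq/(2p)=d/(2d+2)\le1/2$, the proposition follows from \eqref{dual} by taking the supremum over $F$.\qed

\appendix

\section{Proofs of Lemmas \ref{lem:test} and \ref{lem:ent}}\label{app:lem}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Clearly (c) implies (a) and (b). For the converses, we first show that each of the two classes of test functions spans a dense subspace of $\mE_0$.

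By the Hahn--Banach theorem, a continuous linear form on $\mE_0$ is given by $\psi\mapsto\iint\zeta\psi\dd z\,\mu({\rm d}x)$, where $|\zeta(x,z)|\le CV(x)V(z)$. We may take $\zeta$ even in $z$. Suppose that the form vanishes on one of the two classes. It suffices to show that $\zeta(x,\cdot)$ is constant for $\mu$-almost every $x$. For the first class, this follows by varying $f$ and using countably many $h$.

For the Gaussian class, varying $f$ and using rational $A$ and $G$ shows that, for $\mu$-almost every $x$, the smooth function $A\mapsto\int\zeta(x,z)g_A(z)\dd z$ has zero derivative. Call its value $c(x)$, and put $k=\zeta(x,\cdot)-c(x)$. Then
\[
\int k(z)\,e^{-z\cdot Pz/2}\dd z=0\qquad\text{for all positive definite }P .
\]
Differentiating repeatedly at $P=I$, we see that $k$ is orthogonal in $L^2(g_I)$ to all monomials of even degree. Being even, it is also orthogonal to those of odd degree. Polynomials are dense in $L^2(g_I)$, so $k=0$.

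Now let $\mK\subset\mE_0$ be compact and $\epsilon>0$. In either class, we can find $\psi_1,\dots,\psi_N$ such that finitely many of their linear combinations form an $\epsilon$-net of $\mK$. Then, for all $t\le1$,
\[
\sup_{\psi\in\mK}Q_t(\psi)\le2\epsilon+C_\epsilon\sum_jQ_t(\psi_j).
\]
Under (a) or (b), the mean $\mM$ of the left-hand side is thus at most $2\epsilon$. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ent}]
De Bruijn's identity \cite{Sta} reads $\mS'(t)=-\mJ(t)/(2t)$, which gives the first equality.

For the second, let $r=\sqrt t$ and $Y=\xi+B_t$. Let $\xi_r$ and $Y_r$ be obtained by rounding the coordinates of $\xi$ and $Y$ down to $r\mathbb Z$. Write ${\rm H}$ for the Shannon entropy and ${\rm h}$ for the differential entropy. The two expressions for the mutual information of $\xi_r$ and $Y$ give
\[
{\rm H}(\xi_r)-{\rm H}(\xi_r\,|\,Y)={\rm h}(Y)-{\rm h}(Y\,|\,\xi_r).
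\]
The variables $(\xi_r-Y_r)/r\in\mathbb Z^d$ and $(Y-\xi_r)/r$ have second moments bounded uniformly in $r$. Hence
\[
0\le{\rm H}(\xi_r\,|\,Y)\le{\rm H}(\xi_r-Y_r)\le C,\qquad{\rm h}(B_t)\le{\rm h}(Y\,|\,\xi_r)\le{\rm h}(Y-\xi_r)\le d\log r+C .
\]
As ${\rm h}(B_t)=d\log r+O(1)$, we get $\mS(t)=-{\rm h}(Y)=d\log(1/r)-\Ent_r(\mu)+O(1)$. The second equality follows.
\end{proof}

\section{The mixed regularity is needed in Theorem \ref{MR}}\label{app:ex}

Let $d=1$, $\xi=0$ and $\varphi(x)=\sin(1/x)$, with $\varphi(0)=0$. This function is odd, so $(\{\varphi\},\delta_0)$ is balanced. We show that uniqueness may nevertheless fail under (H1) and (H2).

Fix a non-zero function $\chi\ge0$ in $C_c^\infty(1,2)$. For $0<t\le T$ with $T$ small, put
\[
k(t,x)=t^3\chi(x/\sqrt t)\sin(1/x),\qquad m_t=g_t+\p_x^2k,\qquad\alpha=\frac{2\p_tk-\p_x^2k}{m_t}.
\]
On the support of $k$, $g_t$ is comparable to $t^{-1/2}$, and each derivative of $k$ costs a factor at most $C/t$. So $m_t$ is a positive probability density, $\alpha=O(t^{3/2})$ and $\p_x\alpha=O(t^{1/2})$. By construction,
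\[
\p_tm_t=\tfrac12\p_x^2\big((1+\alpha)m_t\big),\qquad m_t\to\delta_0\quad\text{as }t\to0 .
\]
By the superposition principle \cite[Theorem 2.6]{Fig}, $(m_t)$ is the flow of marginals of a solution of ${\rm d}X_t=\sqrt{1+\alpha(t,X_t)}\dd B_t$, $X_0=0$. This linear equation is well posed. Moreover $\la\varphi,g_t\ra=0$, while
\[
w(t):=\la\varphi,m_t\ra=\int k\,\varphi''=-t^3\int\chi(x/\sqrt t)\,x^{-4}\sin^2(1/x)\dd x+O(t^2)\le-ct^{3/2}
\]
for some $c>0$. Hence
\[
\sigma(t,x,w)=\bigg(1+\alpha(t,x)\sin\frac{\pi w}{2w(t)}\bigg)^{1/2}
\]
is uniformly non-degenerate and Lipschitz in $(x,w)$. Both $B$ and $X$ solve \eqref{scalar} with $b=0$ and $\varphi_2=\varphi$, and their laws differ.

\begin{thebibliography}{XXZZ20}

\bibitem[BNP26]{BNP} M.~Bergerhausen, P.~Nikolaev and D.~J. Pr\"omel, Non-uniqueness for McKean--Vlasov SDEs with H\"older diffusion coefficients, arXiv:2610.15017.

\bibitem[CdR20]{CdR} P.-E. Chaudru de Raynal, Strong well-posedness of McKean--Vlasov stochastic differential equations with H\"older drift, \emph{Stochastic Process. Appl.} 130 (2020), 79--107.

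\bibitem[CF22]{CF} P.-E. Chaudru de Raynal and N.~Frikha, Well-posedness for some non-linear SDEs and related PDE on the Wasserstein space, \emph{J. Math. Pures Appl.} 159 (2022), 1--167.

\bibitem[Fig08]{Fig} A.~Figalli, Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients, \emph{J. Funct. Anal.} 254 (2008), 109--153.

\bibitem[GS07]{GS} A.~Guionnet and D.~Shlyakhtenko, On classical analogues of free entropy dimension, \emph{J. Funct. Anal.} 251 (2007), 738--771.

\bibitem[Hua23]{Hua} X.~Huang, McKean--Vlasov SDEs with bounded measurable interaction, arXiv:2302.05845.

\bibitem[HRW23]{HRW} X.~Huang, P.~Ren and F.-Y. Wang, Probability distance estimates between diffusion processes and applications to singular McKean--Vlasov SDEs, arXiv:2304.07562.

\bibitem[HW22]{HW} X.~Huang and F.-Y. Wang, Singular McKean--Vlasov (reflecting) SDEs with distribution dependent noise, \emph{J. Math. Anal. Appl.} 514 (2022), 126301.

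\bibitem[Jou97]{Jou} B.~Jourdain, Diffusions with a nonlinear irregular drift coefficient and probabilistic interpretation of generalized Burgers' equations, \emph{ESAIM Probab. Statist.} 1 (1997), 339--355.

\bibitem[Kry80]{Kry80} N.~V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem[Kry07]{Kry07} N.~V. Krylov, Parabolic and elliptic equations with VMO coefficients, \emph{Comm. Partial Differential Equations} 32 (2007), 453--475.

\bibitem[Lac18]{Lac} D.~Lacker, On a strong form of propagation of chaos for McKean--Vlasov equations, \emph{Electron. Commun. Probab.} 23 (2018), no.~45.

\bibitem[MS67]{MS} H.~P. McKean and I.~M. Singer, Curvature and the eigenvalues of the Laplacian, \emph{J. Differential Geom.} 1 (1967), 43--69.

\bibitem[MV20]{MV} Yu.~S. Mishura and A.~Yu. Veretennikov, Existence and uniqueness theorems for solutions of McKean--Vlasov stochastic equations, \emph{Theory Probab. Math. Statist.} 103 (2020), 59--101.

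\bibitem[Nag26]{Nag} M.~Nagumo, Eine hinreichende Bedingung f\"ur die Unit\"at der L\"osung von Differentialgleichungen erster Ordnung, \emph{Japan. J. Math.} 3 (1926), 107--112.

\bibitem[R\'en59]{Ren} A.~R\'enyi, On the dimension and entropy of probability distributions, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 193--215.

\bibitem[RZ21]{RZ} M.~R\"ockner and X.~Zhang, Well-posedness of distribution dependent SDEs with singular drifts, \emph{Bernoulli} 27 (2021), 1131--1158.

\bibitem[ST85]{ST} T.~Shiga and H.~Tanaka, Central limit theorem for a system of Markovian particles with mean field interactions, \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985), 439--459.

\bibitem[Sta59]{Sta} A.~J. Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, \emph{Information and Control} 2 (1959), 101--112.

\bibitem[Szn91]{Szn} A.-S. Sznitman, Topics in propagation of chaos, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

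\bibitem[Ver81]{Ver} A.~Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, \emph{Math. USSR Sb.} 39 (1981), 387--403.

\bibitem[XXZZ20]{XXZZ} P.~Xia, L.~Xie, X.~Zhang and G.~Zhao, $L^q(L^p)$-theory of stochastic differential equations, \emph{Stochastic Process. Appl.} 130 (2020), 5188--5211.

\bibitem[Zha20]{Zha} G.~Zhao, Existence and uniqueness for McKean--Vlasov equations with singular interactions, arXiv:2003.04829.

\end{thebibliography}
\end{document}
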